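\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ua}{\underline a}
\newcommand{\uc}{\underline c}
\newcommand{\ep}{\varepsilon}

\title{Transition fronts of all admissible speeds in a parabolic-elliptic chemotaxis model with time dependent logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the chemotaxis system
\[
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(a(t)-b(t)u),& x\in\R,\\
0=v_{xx}-\lambda v+\mu u,& x\in\R,
\end{cases}
\]
with positive constants $\chi,\lambda,\mu$ and uniformly positive bounded functions $a,b$. Let $\ua$ be the least mean of $a$. We prove that if $\inf b\ge\chi\mu$, then a transition front with least mean speed $\uc$, connecting $(0,0)$ and the spatially homogeneous positive entire solution $(u^*(t),v^*(t))$, exists if and only if $\uc\ge2\sqrt{\ua}$. For arbitrary $\chi>0$ the same characterization holds for fronts that stay away from zero behind the interface. Periodic and constant coefficients give periodic fronts and traveling waves. Convergence behind the interface follows from a Liouville theorem: if $\inf b\ge\chi\mu$, then $u^*$ is the only bounded entire solution with positive infimum. No smaller multiple of $\chi\mu$ suffices for this for all $\lambda$. We also show that for constant $a$ the spreading speed is $2\sqrt a$ for every $\chi>0$, which proves a conjecture of Salako, Shen and Xue on the line.
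\end{abstract}

\section{Introduction and the Statements of the Main Results}

This paper concerns front propagation in the attractive Keller--Segel system
\begin{equation}\label{P}
\begin{cases}
u_t=u_{xx}-\chi(uv_x)_x+u(a(t)-b(t)u),& x\in\R,\\
0=v_{xx}-\lambda v+\mu u,& x\in\R.
\end{cases}
\end{equation}
Here $u$ is the density of a population, and $v$ is the concentration of a chemical that the population secretes and follows. The positive constants $\chi,\lambda,\mu$ are the sensitivity, the degradation rate and the production rate. Replacing $x$ by $x\cdot\xi$ with $|\xi|=1$ turns solutions of \eqref{P} into planar solutions of the same model on $\R^N$.

For $\chi=0$ the first equation is the Fisher--KPP equation. With constant coefficients, its wave speeds fill the interval $[2\sqrt a,\infty)$. With time dependent coefficients, Nadin and Rossi \cite{NaRo} showed that the threshold for the least mean speed of a transition front is $2\sqrt{\ua}$, where $\ua$ is the least mean of $a$. For fronts at the threshold, see \cite{Nad,SaShKPP}. These results rest on the comparison principle, which fails when $\chi>0$.

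For $\chi>0$, Salako and Shen \cite[Theorems 1.1 and 1.2]{SaSh3} assumed
\begin{equation}\label{old}
\inf b>\chi\mu\Big(1+\frac{\sup a}{\inf a}\Big).
\end{equation}
They excluded least mean speeds below $2\sqrt{\ua}$, and they constructed transition fronts of every least mean speed above a number $c_\chi^*\ge2\sqrt{\ua}$. Their fronts decay like $e^{-\kappa x}$ with $\kappa<\sqrt\lambda$, and $c^*_\chi>2\sqrt{\ua}$ whenever $\lambda\le\ua$.

More is known for constant coefficients, starting with \cite{NaPeRy}. Salako, Shen and Xue \cite{SSX} proved that the minimal wave speed is $2\sqrt a$ if $b>2\chi\mu$ and $\lambda\ge a$. They left the remaining cases open, and conjectured that attraction never increases the spreading speed. Henderson \cite{Hen} obtained waves of speed $2\sqrt a$ for weak interactions. Henderson and Rezek \cite{HeRe} constructed, for every $\chi>0$, a wave of some undetermined speed that stays away from zero behind the interface. Their computations suggest that the minimal speed is always $2\sqrt a$. Shen \cite{Shen} surveys these results and extends some of them to nonlinear sensitivity and production. On the line, convergence to the positive state, both behind a front and in the Cauchy problem, is obtained in \cite{SaSh2,SaSh3,SSX,Shen} under conditions at least as strong as $b>2\chi\mu$. This condition goes back to Tello and Winkler \cite{TeWi}.

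Our aim is to determine the set of speeds for all values of the parameters, and to replace \eqref{old} by $\inf b\ge\chi\mu$.

\subsection{Notations and standing assumptions}

We write $a_{\inf},a_{\sup},b_{\inf},b_{\sup}$ for the infima and suprema over $\R$, and always assume

\medskip
\noindent{\bf (H)} {\it $a$ and $b$ are bounded and uniformly H\"older continuous, and $a_{\inf},b_{\inf}>0$.}
\medskip

\noindent Put
\[
\ua=\liminf_{t-s\to\infty}\frac1{t-s}\int_s^ta,\qquad
\overline a=\limsup_{t-s\to\infty}\frac1{t-s}\int_s^ta,\qquad
C_\kappa(t)=\int_0^t\frac{a(s)+\kappa^2}{\kappa}\,ds\quad(\kappa>0).
\]
The equation $u'=u(a-bu)$ has exactly one solution $u^*$ that is bounded and has positive infimum on $\R$. It is given by $1/u^*(t)=\int_{-\infty}^tb(s)e^{-\int_s^ta}ds$, and $u^*\le a_{\sup}/b_{\inf}$. Let $v^*=\mu u^*/\lambda$.

Solutions of \eqref{P} are classical, nonnegative, and bounded on bounded time intervals. Since $u$ determines $v$, we often refer to $u$ alone. An {\it entire solution} is a solution that is defined and bounded on $\R^2$. We call it a {\it front} with position $C(t)$ if $U(z,t)=u(z+C(t),t)$ satisfies
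\[
\liminf_{z\to-\infty}\ \inf_{t\in\R}U(z,t)>0,\qquad \lim_{z\to\infty}\ \sup_{t\in\R}U(z,t)=0 .
\]
Its {\it least mean speed} is $\uc=\liminf_{t-s\to\infty}(C(t)-C(s))/(t-s)$. It is a {\it transition front connecting $(0,0)$ and $(u^*,v^*)$}, in the sense of \cite{SaSh3}, if also
\begin{equation}\label{connect}
\lim_{z\to-\infty}\ \sup_{t\in\R}|U(z,t)-u^*(t)|=0 .
\end{equation}
The corresponding limits for $v$ then follow from \eqref{v} below. The following condition is used only where stated.

\medskip
\noindent{\bf (H1)} {\it Either $b_{\inf}\ge\chi\mu$, or $16\lambda b_{\inf}^2>\chi^2\mu^2a_{\sup}$.}

\subsection{Main results}

\begin{tm}\label{T1}
Let $\chi,\lambda,\mu>0$ be arbitrary.
\begin{itemize}
\item[(1)] For every $\uc\ge2\sqrt{\ua}$, \eqref{P} has a front with least mean speed $\uc$. If $\uc=(\ua+\kappa^2)/\kappa$ with $0<\kappa<\sqrt{\ua}$, it can be chosen with $C=C_\kappa$ and
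\begin{equation}\label{tail}
\lim_{z\to\infty}\ \sup_{t\in\R}|e^{\kappa z}U(z,t)-1|=0 .
\end{equation}
\item[(2)] If $a$ and $b$ are $T$-periodic, the front in {\rm(1)} can be chosen so that $u(x+\uc T,t+T)=u(x,t)$.
\item[(3)] If $a$ and $b$ are constant, it can be chosen as a traveling wave $u(x,t)=U(x-\uc t)$.
\item[(4)] If {\bf(H1)} holds, every front is a transition front connecting $(0,0)$ and $(u^*,v^*)$.
\end{itemize}
\end{tm}

\begin{tm}\label{T2}
For arbitrary $\chi,\lambda,\mu>0$, every front has least mean speed at least $2\sqrt{\ua}$.
\end{tm}

Thus, under {\bf(H1)}, the least mean speeds of the transition fronts connecting $(0,0)$ and $(u^*,v^*)$ form exactly the interval $[2\sqrt{\ua},\infty)$. Theorem \ref{T1}(4) comes from the following Liouville theorem.

\begin{tm}\label{T3}
If {\bf(H1)} holds, then $u^*$ is the only entire solution with $\inf_{\R^2}u>0$.
\end{tm}

\begin{coro}\label{C}
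Let $u$ solve \eqref{P} for $t>0$ with a bounded, uniformly continuous initial function $u_0\ge0$.
\begin{itemize}
\item[(1)] If $u_0\not\equiv0$ has compact support, then for arbitrary $\chi,\lambda,\mu>0$,
\[
\lim_{t\to\infty}\sup_{|x|\ge ct}u=0\quad(c>2\sqrt{\overline a}),\qquad
\liminf_{t\to\infty}\inf_{|x|\le ct}u>0\quad(0\le c<2\sqrt{\ua}).
\]
\item[(2)] If {\bf(H1)} holds and $\inf u_0>0$, then $\|u(\cdot,t)-u^*(t)\|_\infty\to0$ as $t\to\infty$.
\end{itemize}
\end{coro}

\begin{rk}
\begin{itemize}
\item[(1)] Theorem \ref{T1} answers the question in \cite[Remark 1.3(6)]{SaSh3} about $\lambda\le\ua$, and it includes the critical speed. For constant coefficients, Theorems \ref{T1} and \ref{T2} show that the speeds of waves in the sense of \cite{HeRe} form the interval $[2\sqrt a,\infty)$ for every $\chi>0$. The first limit in Corollary \ref{C}(1) proves the conjecture of \cite[Section 1.2]{SSX} in one dimension.

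\item[(2)] The condition $b_{\inf}\ge\chi\mu$ in Theorem \ref{T3} is optimal among conditions that do not involve $\lambda$. Indeed, let $a$ and $b<\chi\mu$ be constant, and let $\lambda$ be so small that $\chi\mu/b>(1+\sqrt{\lambda/a})^2$. The symbol
\[
-k^2-a+\frac{\chi\mu a}{b}\,\frac{k^2}{\lambda+k^2}
\]
of the linearization at $a/b$ then has two simple positive zeros. Apply the bifurcation theorem of \cite{CrRa} at the larger zero, in the class of even periodic functions, with the period as parameter. It gives the familiar nonconstant positive periodic steady states.

\item[(3)] One question remains open here. When {\bf(H1)} fails, we do not decide whether some front of each admissible speed satisfies \eqref{connect}. The optimality in (2) concerns Theorem \ref{T3} only.

\item[(4)] Several ingredients are known. Global boundedness for all $\chi$ is proved for constant coefficients in \cite{HSZ}. The lower bounds in Theorem \ref{T2} and Corollary \ref{C}(1) follow the idea of Hamel and Henderson \cite{HaHe}, used also in \cite{SaSh3}, that the drift is small where $u$ is small. The second alternative in {\bf(H1)} is treated by the entropy argument that He and Zheng \cite{HeZh} used on bounded domains.

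\item[(5)] The two main steps are as follows. First, the second antiderivative of $u$ is a sub-solution of the linearized equation for every $\chi>0$. This is a pointwise relative of the classical second moment identity for the Keller--Segel system. Second, if $b_{\inf}\ge\chi\mu$, entire solutions with positive infimum satisfy $(u^{-1/2})_{xx}\le\frac\lambda4u^{-1/2}$. We prove this by a maximum principle for sums of cross-ratio distortions. Cross-ratio distortion is a standard tool in one-dimensional dynamics \cite{MeSt}, and maximum principles with several points are surveyed in \cite{And}.
\end{itemize}
\end{rk}

Section 2 contains the a priori estimates. Fronts are constructed in Section 3. Section 4 proves Theorem \ref{T2} and Corollary \ref{C}(1). Section 5 proves Theorem \ref{T3}, Theorem \ref{T1}(4) and Corollary \ref{C}(2).

\section{A priori estimates, sub- and super-solutions}

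The letter $K$ denotes positive constants that may change from line to line. They may depend on $\chi,\lambda,\mu,a,b$ and on quantities fixed in the statement at hand.

Let $I_\pm(x,t)=\int_0^\infty e^{-\sqrt\lambda y}u(x\pm y,t)\,dy$. Then $(I_\pm)_x=\pm(\sqrt\lambda I_\pm-u)$, and hence
\begin{equation}\label{v}
v=\frac{\mu}{2\sqrt\lambda}(I_++I_-),\qquad v_x=\frac\mu2(I_+-I_-),\qquad uv_x=\frac\mu2(I_+I_-)_x .
\end{equation}
In particular $|v_x|\le\sqrt\lambda\,v$. We use two standard facts.

First, every bounded, uniformly continuous initial function $u_0\ge0$ gives a unique local solution, which can be continued as long as it stays bounded (see \cite[Theorem 1.1]{SaSh1} and \cite[Section 1.2]{SaSh3}).

Second, suppose that $u\le M$ on $\R\times[t-\tau,t]$. Then $v,v_x,v_{xx}$ are bounded there. Apply the interior $L^p$ and Schauder estimates to
\begin{equation}\label{lin}
u_t=u_{xx}-\chi v_xu_x+(a-\chi v_{xx}-bu)u
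\end{equation}
and to its $x$-derivatives. They bound each $\partial_x^ju$ and $\partial_t\partial_x^ju$ in a H\"older norm on $\R\times[t-\tau/2,t]$, and give
\begin{equation}\label{reg}
|\partial_x^ju(x,t)|\le K(M,\tau,j)\sup_{[x-1,x+1]\times[t-\tau,t]}u .
\end{equation}
So any sequence of translates of uniformly bounded solutions has a subsequence that converges locally uniformly, together with these derivatives. The limit solves \eqref{P} with $(a,b)$ replaced by a limit of translates. The new coefficients inherit {\bf(H)}, and also {\bf(H1)} when it holds.

Fix $\sigma>0$ with $\sigma\le\sqrt\lambda/2$ and $\chi\mu\sigma\sqrt{2/\lambda}\le b_{\inf}/2$. Put
\[
\rho(x)=\tfrac\sigma2e^{-\sigma|x|},\qquad M_0=2(a_{\sup}+\sigma^2)/b_{\inf}.
\]

\begin{lem}\label{L-bound}
Suppose that $\rho*u(\cdot,s)\le M$, where $M\ge M_0$. Then $u$ exists and satisfies $\rho*u\le M$ for all $t\ge s$. For each $\tau>0$ there is $K=K(M,\tau)$ such that
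\begin{equation}\label{gauss}
u(x,t)\le\frac K{\sqrt{t-r}}\int_\R e^{-\frac{(x-y)^2}{K(t-r)}}u(y,r)\,dy\qquad(s\le r<t\le r+\tau).
\end{equation}
In particular, on $t\ge s+\tau$ the solution is bounded by a constant depending only on $M$ and $\tau$.
\end{lem}

\begin{proof}
Let $J=\frac{\sqrt\lambda}2e^{-\sqrt\lambda|x|}$. By \eqref{v} and Jensen's inequality, $v_x^2\le\frac{\mu^2}\lambda J*u^2$. Moreover $\rho*J\le2\rho$, $|\rho'|\le\sigma\rho$, and $\rho''\le\sigma^2\rho$ as distributions. By the Cauchy--Schwarz inequality,
\[
\chi|\rho'*(uv_x)|\le\chi\mu\sigma\sqrt{2/\lambda}\;\rho*u^2\le\tfrac12b_{\inf}\,\rho*u^2 .
\]
Since $\rho*u^2\ge(\rho*u)^2$, we obtain
\[
(\rho*u)_t\le(a_{\sup}+\sigma^2)\,\rho*u-\tfrac12b_{\inf}(\rho*u)^2 .
\]
Thus $\rho*u\le M$, and $|v_x|\le\mu M/\sigma$, as long as $u$ exists.

Now $u$ is a sub-solution of the linear equation $\phi_t=\phi_{xx}-(\chi v_x\phi)_x+a_{\sup}\phi$. By Aronson's theorem \cite{Aro}, the fundamental solution of such an equation has a Gaussian upper bound on time intervals of length $\tau$. The constant depends only on $\tau$ and on the sup norms of the coefficients $\chi v_x$ and $a_{\sup}$. This gives \eqref{gauss}, and hence global existence.
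\end{proof}

For $\phi\ge0$, let $W[\phi](x)=\int_x^\infty(y-x)\phi(y)\,dy$. Note that $W[\phi]''=\phi$ and $\int_{x+1}^{x+2}\phi\le W[\phi](x)$.

\begin{lem}\label{L-W}
Suppose that $u(x,s)=O(e^{-\nu x})$ as $x\to\infty$, where $\nu>0$. Then $W=W[u(\cdot,t)]$ satisfies, for $t>s$,
\begin{equation}\label{Weq}
W_t=W_{xx}+a(t)W-F,\qquad F=\frac{\chi\mu}2I_+I_-+b(t)W[u^2]\ge0 .
\end{equation}
Consequently, if $W(x,s)\le Ae^{-\nu x}$ on $\R$, then $W(x,t)\le Ae^{-\nu(x-C_\nu(t)+C_\nu(s))}$ for all $t\ge s$.
\end{lem}

\begin{proof}
By \eqref{gauss} and \eqref{reg}, the functions $u$, $I_+$ and their derivatives are $O(e^{-\nu x})$, locally uniformly in $t>s$. By \eqref{v},
\[
u_t=\Big(u-\frac{\chi\mu}2I_+I_-\Big)_{xx}+au-bu^2 .
\]
Integrating twice from $+\infty$ gives \eqref{Weq}. The function $W$ grows at most quadratically, and $e^{-\nu(x-C_\nu(t))}$ solves $\phi_t=\phi_{xx}+a\phi$. The last claim follows from the maximum principle.
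\end{proof}

\begin{lem}\label{L-small}
Given $M,R,\ep>0$, there is $\delta>0$ with the following property. If $u\le M$ is a solution on $\R\times[t-1,t]$ and $u(x,t)\le\delta$, then $u(y,t)+v(y,t)\le\ep$ for $|y-x|\le R$.
\end{lem}

\begin{proof}
Otherwise, a limit of translates is a solution on $\R\times(-1,0]$ with $u(0,0)=0$ and $(u+v)(\cdot,0)\not\equiv0$. The strong maximum principle for \eqref{lin} gives $u(\cdot,0)\equiv0$. Then also $v(\cdot,0)\equiv0$, a contradiction.
\end{proof}

\begin{lem}\label{L-spread}
Given $M,R,\delta>0$ and $0\le c<2\sqrt{\ua}$, there is $\delta'>0$ with the following property. If $u\le M$ is a solution on $\R\times[s-1,\infty)$ and $u(x_0,s)\ge\delta$, then
\[
u(x,t)\ge\delta'\qquad\text{whenever } t\ge s \text{ and } |x-x_0|\le c(t-s)+R .
\]
\end{lem}

\begin{proof}
Choose $\omega,\tau>0$ such that $\frac1\tau\int_t^{t+\tau}a\ge c^2/4+4\omega^2$ for all $t$. The bounded function $B(t)=-\frac1\tau\int_0^\tau(\tau-r)a(t+r)\,dr$ satisfies $a-B'=\frac1\tau\int_t^{t+\tau}a$. For $|c'|\le c$, put $\zeta=x-x_0-c'(t-s)$ and $u=e^{B(t)-c'\zeta/2}\tilde u(\zeta,t)$. Then
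\[
\tilde u_t=\tilde u_{\zeta\zeta}-\chi v_x\tilde u_\zeta+\Big(a-B'-\frac{c'^2}4+\frac{c'}2\chi v_x-\chi v_{xx}-bu\Big)\tilde u .
\]
Let $\psi=\eta\cos^2(\omega\zeta)$ on $|\zeta|\le\pi/(2\omega)$. By Lemma \ref{L-small}, $\tilde u(\cdot,s)>\psi$ if $\eta$ is small.

Suppose that $\tilde u$ touches $\psi$ at a first time. The contact point is interior because $u>0$, and $u\le K\eta$ there. For small $\eta$, Lemma \ref{L-small} gives $\chi|v_x|\le\omega$ and $|\frac{c'}2\chi v_x-\chi v_{xx}-bu|\le\omega^2$ at this point. Hence
\[
0\ge\tilde u_t\ge\psi''-\omega|\psi'|+3\omega^2\psi
=\eta\omega^2\big(\sin^2\omega\zeta+(|\sin\omega\zeta|-|\cos\omega\zeta|)^2\big)>0,
\]
which is impossible. So $u(x_0+c'(t-s),t)\ge\eta e^{B(t)}$ for all $t\ge s$ and $|c'|\le c$. Another application of Lemma \ref{L-small} finishes the proof.
\end{proof}

\section{Existence of fronts}

\subsection{Speeds above the critical one}

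Fix $0<\kappa<\sqrt{\ua}$. In this subsection $z=x-C_\kappa(t)$, $U(z,t)=u(x,t)$ and $\Pi(z)=\min\{1,e^{-\kappa z}\}$. Choose $0<\ep<\min\{\kappa,\sqrt\lambda,(\ua-\kappa^2)/\kappa\}$, and put
\[
\gamma(t)=\ep\Big(\frac{a(t)}\kappa-\kappa-\ep\Big),\qquad d(t)=\int_{-\infty}^te^{-\int_r^t\gamma}\,dr .
\]
The function $\gamma$ is bounded and has positive least mean. So $d$ lies between two positive constants, and $d'+\gamma d=1$. For constants $M_1$ and $D$, let $\mathcal E(t)$ be the set of functions $\phi$ on $\R$ such that
\begin{gather}
0\le\phi\le M_1\Pi,\qquad \operatorname{Lip}\phi\le M_1,\qquad \rho*\phi\le M_0,\label{E1}\\
0\le\kappa^{-2}e^{-\kappa z}-W[\phi](z)\le Dd(t)e^{-(\kappa+\ep)z}.\label{E2}
\end{gather}
This set is convex, and it is compact for locally uniform convergence.

\begin{lem}\label{L-inv}
For each $\tau>0$ there are $M_1$ and $D$ such that every $\mathcal E(t)$ contains $\phi_0=\min\{M_0,e^{-\kappa z}\}$, and such that $U(\cdot,s)\in\mathcal E(s)$ implies $U(\cdot,t)\in\mathcal E(t)$ for all $t\ge s+\tau$.
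\end{lem}

\begin{proof}
By Lemmas \ref{L-bound} and \ref{L-W}, the bounds
\begin{equation}\label{weak}
\rho*U\le M_0,\qquad W[U]\le\kappa^{-2}e^{-\kappa z}
\end{equation}
persist for $t\ge s$. They imply $\int_z^{z+1}U\le K\Pi(z)$. By \eqref{gauss} and \eqref{reg}, we get $U\le K\Pi$ and $|U_z|\le K$ for $t\ge s+\tau$, with $K$ independent of $M_1$ and $D$. Fix $M_1\ge K$ so large that $\phi_0$ satisfies \eqref{E1}.

By \eqref{gauss} again, $U\le M_2\Pi$ for all $t\ge s$, with $M_2$ independent of $D$. Since $\ep<\min\{\kappa,\sqrt\lambda\}$, it follows that
\[
I_+\le Ke^{-\kappa z},\qquad I_-\le Ke^{-\ep z},\qquad U^2\le Ke^{-(\kappa+\ep)z}.
\]
Therefore $F\le K_1e^{-(\kappa+\ep)z}$ on $\R$, with $K_1$ independent of $D$. Let $L=\partial_t-\partial_{xx}-a$, in the variables $(x,t)$. For any function $y(t)$,
\begin{equation}\label{barrier}
L\big(\kappa^{-2}e^{-\kappa z}-W\big)=F,\qquad L\big(y\,e^{-(\kappa+\ep)z}\big)=(y'+\gamma y)e^{-(\kappa+\ep)z}.
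\end{equation}
Taking $y=Dd$, we see that \eqref{E2} persists if $D\ge K_1$. Finally, $W[\phi_0]=\kappa^{-2}e^{-\kappa z}$ for large $z$. So $\phi_0$ satisfies \eqref{E2} when $D$ is large.
\end{proof}

\begin{lem}\label{L-front}
Let $u$ be an entire solution with $U(\cdot,t)\in\mathcal E(t)$ for all $t$. Then $e^{\kappa z}U\to1$ and $U_z/U\to-\kappa$ as $z\to\infty$, uniformly in $t$. Moreover $\inf\{U(z,t):z\le R,\ t\in\R\}>0$ for every $R$. In particular, $u$ is a front with position $C_\kappa$.
\end{lem}

\begin{proof}
By \eqref{E2}, the function $e^{\kappa z}W[U]-\kappa^{-2}$ tends to $0$ as $z\to\infty$, uniformly in $t$. By \eqref{E1} and \eqref{reg}, its $z$-derivatives of order at most four are bounded. By interpolation, those of order at most three tend to $0$ uniformly. This gives the two limits.

For large $R$ we thus have $\inf_sU(R,s)>0$. Every $x\le C_\kappa(t)+R$ equals $C_\kappa(s)+R$ for some $s\le t$. The lower bound now follows from Lemma \ref{L-spread} with $c=0$.
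\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)--(3) for $\uc>2\sqrt{\ua}$]
Choose $\kappa\in(0,\sqrt{\ua})$ with $\uc=(\ua+\kappa^2)/\kappa$.

(1) Take $\tau=1$, and solve \eqref{P} with $U(\cdot,-n)=\phi_0$. As $n\to\infty$, a subsequence converges to an entire solution with $U(\cdot,t)\in\mathcal E(t)$ for all $t$. Lemma \ref{L-front} applies.

(2) Take $\tau=T$. Since $d$ is $T$-periodic, the map $U(\cdot,0)\mapsto U(\cdot,T)$ sends $\mathcal E(0)$ into itself. The set $\mathcal E(0)$ is compact in the norm $\|\phi\|=\sup e^{-\sigma|z|}|\phi|$, and the map $u\mapsto v_x$ is bounded in this norm. For two solutions starting in $\mathcal E(0)$, Duhamel's formula therefore gives
\[
\|(u_1-u_2)(t)\|\le K\|(u_1-u_2)(0)\|+K\int_0^t(t-r)^{-1/2}\|(u_1-u_2)(r)\|\,dr\qquad(0\le t\le T).
\]
So the map is continuous, by Gronwall's lemma. Schauder's theorem yields a $T$-periodic $U$, and Lemma \ref{L-front} applies. Since $C_\kappa(t+T)=C_\kappa(t)+\uc T$, this is the required front.

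(3) By (2), for each $j$ there is a solution $U^j$ of period $2^{-j}$. It satisfies \eqref{weak} at all times. By the proof of Lemma \ref{L-inv}, it satisfies \eqref{E1} and $F\le K_1e^{-(\kappa+\ep)z}$ with the constants that belong to $\tau=1$. It also satisfies \eqref{E2} with some constant $D_j$. Here $\gamma$ is a positive constant and $d=1/\gamma$. Use \eqref{barrier} with $y=K_1d+D_jd\,e^{-\gamma(t-s)}$, and let $s\to-\infty$. This gives \eqref{E2} with $D=K_1$. A subsequence of $U^j$ converges to a solution independent of $t$, and Lemma \ref{L-front} applies.
\end{proof}

\subsection{The critical speed}

Let $u^\kappa$ be the front just constructed, chosen as in (2) or (3) when those cases apply. By Lemma \ref{L-bound}, all the $u^\kappa$ are bounded by one constant $M$. Define $Y_\kappa(t)$ by $\int_{Y_\kappa(t)}^\infty u^\kappa(x,t)\,dx=1$. The next lemma bounds the width of the interface as $\kappa\uparrow\sqrt{\ua}$. The idea of tracking a level set together with the position of an exponential envelope is taken from Zlato\v s \cite{Zla}.

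\begin{lem}\label{L-width}
For each $0<\nu<\sqrt{\ua}$ there is $K_\nu$ such that, for all $\kappa<\sqrt{\ua}$ close enough to $\sqrt{\ua}$,
\begin{gather}
u^\kappa(x,t)\le K_\nu e^{-\nu(x-Y_\kappa(t))}\ \text{ on }\R^2,\qquad u^\kappa(x,t)\ge1/K_\nu\ \text{ for }x\le Y_\kappa(t)-K_\nu,\label{w1}\\
2\nu(t-s)-K_\nu\le Y_\kappa(t)-Y_\kappa(s)\le C_\nu(t)-C_\nu(s)+K_\nu\quad\text{for }t\ge s.\label{w2}
\end{gather}
\end{lem}

\begin{proof}
Fix $\nu<\nu'<\sqrt{\ua}$, $c\in(2\nu',2\sqrt{\ua})$ and $0<\ep<\min\{\nu,\sqrt\lambda,c-2\nu'\}$. Let $\kappa>\nu'$ and write $u=u^\kappa$. Define
\[
Z(t)=\frac1\nu\log\max_x\,e^{\nu x}u(x,t),\qquad X(t)=\sup_{s\le t}\,\{Z(s)+c(t-s)\}.
\]
By Lemma \ref{L-front}, $Z$ is continuous and $Z-C_\kappa$ is bounded. Since $c$ is less than the least mean of $C_\kappa'$, the function $X-C_\kappa$ is bounded too. These two bounds may depend on $\kappa$, but no constant named below does. The function $X(t)-ct$ is continuous and nondecreasing.

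With $\eta=x-X(t)$ we have $u\le\min\{M,e^{-\nu\eta}\}$. Hence $u,v,|v_x|,|v_{xx}|\le Ke^{-\ep\eta}$.

\smallskip
\noindent{\bf Step 1.} We show that $u$ is uniformly steep ahead of $X(t)$. The function $q=u_x/u$ satisfies
\begin{equation}\label{qeq}
\begin{split}
q_t-q_{xx}-2qq_x&=-\chi v_xq_x-(\chi v_{xx}+(b-\chi\mu)u)q-\chi\lambda v_x\\
&\le K_1e^{-\ep\eta}(|q_x|+|q|+1).
\end{split}
\end{equation}
For $\eta>0$ let $y(\eta)=1/(e^{\ep\eta}-1)$ and $Q=-\nu'+Ay$, where $A>0$. Then $Q'=-A\ep y(1+y)$, and
\begin{align*}
-cQ'-Q''-2QQ'&=|Q'|\big(c-2\nu'-\ep+2(A-\ep)y\big),\\
e^{-\ep\eta}(|Q'|+|Q|+1)&\le|Q'|\Big(\frac{\nu'+1}{A\ep}+\Big(1+\frac1\ep\Big)y\Big).
\end{align*}
So there is $A_0$ such that, for all $A\ge A_0$,
\begin{equation}\label{Qeq}
-cQ'-Q''-2QQ'>K_1e^{-\ep\eta}(|Q'|+|Q|+1)\qquad(\eta>0).
\end{equation}

Now let $A$ be the supremum of $(q+\nu')/y(\eta)$ over $\eta>0$ and $t\in\R$. By Lemma \ref{L-front}, $q$ is bounded and tends uniformly to $-\kappa<-\nu'$ as $\eta\to\infty$. Thus $A<\infty$.

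Suppose that $A>A_0$. Along a subsequence, a maximizing sequence $(\eta_n,t_n)$ has $\eta_n\to\eta_*\in(0,\infty)$. Put $q_n(\eta,t)=q(X(t_n)+ct+\eta,t_n+t)$. For $t\le0$ we have $X(t_n+t)\le X(t_n)+ct$. So, for $\eta>0$ and $t\le0$, we have $q_n\le Q(\eta)$, and $q_n$ satisfies the inequality \eqref{qeq} with $\partial_t-c\partial_\eta$ in place of $\partial_t$. A subsequence converges with its derivatives, and the limit touches $Q$ from below at $(\eta_*,0)$. This contradicts \eqref{Qeq}. Hence $A\le A_0$.

Define $R$ by $A_0y(R)=\nu'-\nu$. We have shown that $e^{\nu x}u(x,t)$ is strictly decreasing for $x>X(t)+R$.

\smallskip
\noindent{\bf Step 2.} We bound $u$ from below behind $X(t)$. Given $t$, choose $s\le t$ with $Z(s)+c(t-s)\ge X(t)-1$. Then $Z(s)\ge X(s)-1$. By Step 1, $e^{\nu x}u(x,s)$ attains its maximum at a point $x_s\le Z(s)+R+1$. Thus
\[
M\ge u(x_s,s)=e^{-\nu(x_s-Z(s))}\ge e^{-\nu(R+1)} .
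\]
It follows that $|x_s-Z(s)|\le K$, and so $|X(t)-x_s-c(t-s)|\le K$. Lemma \ref{L-spread} gives $u(X(t),t)\ge\delta$, with $\delta>0$ independent of $t$ and $\kappa$. Every $x\le X(t)$ equals $X(s)$ for some $s\le t$. So Lemma \ref{L-spread} also gives $u(x,t)\ge\delta'$ for $x\le X(t)$.

\smallskip
\noindent{\bf Step 3.} The bounds $u\le e^{-\nu\eta}$ on $\R^2$ and $u\ge\delta'$ for $\eta\le0$ imply $|Y_\kappa-X|\le K$. This proves \eqref{w1} and, since $c>2\nu$, the first inequality in \eqref{w2}. For the second, Lemma \ref{L-W} gives
\[
1\le W(Y_\kappa(t)-1,t)\le\nu^{-2}\exp\big(-\nu[Y_\kappa(t)-1-X(s)-C_\nu(t)+C_\nu(s)]\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(1)--(3) for $\uc=2\sqrt{\ua}$]
Translate $u^\kappa$ in $x$ so that $Y_\kappa(0)=0$. Along a sequence $\kappa\uparrow\sqrt{\ua}$, the functions $u^\kappa$ converge to an entire solution $u$. By \eqref{w2}, $Y_\kappa(t)$ stays bounded for each $t$. By \eqref{w1} and Lemma \ref{L-small}, $u>0$. By dominated convergence, $Y_\kappa(t)$ tends to the unique $C(t)$ with $\int_{C(t)}^\infty u(x,t)\,dx=1$.

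So $u$ and $C$ satisfy \eqref{w1} and \eqref{w2} for every $\nu<\sqrt{\ua}$. Hence $u$ is a front, and its least mean speed lies between $2\nu$ and $(\ua+\nu^2)/\nu$. Letting $\nu\uparrow\sqrt{\ua}$ shows that this speed is $2\sqrt{\ua}$. The invariance properties in (2) and (3) pass to the limit.
\end{proof}

\section{Nonexistence of slower fronts and the spreading speed}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ be a front. There are $R,\delta>0$ with $u(C(s)-R,s)\ge\delta$ for all $s$. For $0\le c<2\sqrt{\ua}$, Lemma \ref{L-spread} gives $u(C(s)-R+c(t-s),t)\ge\delta'$ for $t\ge s$. Choose $R'$ with $U(z,t)<\delta'$ for $z\ge R'$ and all $t$. Then
\begin{equation}\label{lower}
C(t)-C(s)\ge c(t-s)-R-R'\qquad(t\ge s).
\end{equation}
Let $t-s\to\infty$, and then $c\uparrow2\sqrt{\ua}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}(1)]
The solution is bounded by Lemma \ref{L-bound}, and it is positive for $t>0$. So the lower bound follows from Lemma \ref{L-spread}. Next take $\nu=\sqrt{\overline a}$. Lemma \ref{L-W} and \eqref{gauss} give $u(x,t)\le Ke^{-\nu(x-C_\nu(t))}$ for $t\ge1$, and $\limsup_{t\to\infty}C_\nu(t)/t\le2\sqrt{\overline a}$. The same argument applies to $u(-x,t)$.
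\end{proof}

\section{Uniqueness of positive entire solutions and convergence behind fronts}

Let $u$ be an entire solution with $\inf u>0$. Put
\[
w(x,t)=\frac{u(x/\sqrt\lambda,t)}{u^*(t)},\qquad V(x,t)=\frac{v(x/\sqrt\lambda,t)}{v^*(t)},\qquad \alpha=\chi\mu u^*,\qquad\beta=bu^*.
\]
Then
\begin{equation}\label{w}
w_t=\lambda w_{xx}-\alpha(wV_x)_x+\beta w(1-w),\qquad V-V_{xx}=w .
\end{equation}
The functions $w,\alpha,\beta$ lie between positive constants, and $q=w_x/w$ is bounded. In this section $K$ may depend on $w$. Our goal is $w\equiv1$.

\subsection{A cross-ratio inequality}

In this subsection $b_{\inf}\ge\chi\mu$, so that $\alpha\le\beta$. For an interval $I=[x,y]$ at time $t$, write $w_1,w_2$ for the values of $w$ at $x,y$, and likewise $q_i$ and $V_i$. Set
\[
l=\frac{y-x}2,\qquad m=\int_Iw,\qquad\bar w=\frac m{2\sinh l},\qquad G(I)=G(x,y,t)=\log\frac{\bar w^2}{w_1w_2},
\]
with $G=0$ if $x=y$. The quantity $G$ measures the cross-ratio distortion between $e^x$ and a primitive of $w$. The bounds on $w$ and $q$ give $l_0$ and $K$ such that
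\begin{equation}\label{Gb}
G\le0\quad\text{for }l\ge l_0,\qquad |G|\le Kl\quad\text{for }l\le l_0 .
\end{equation}

\begin{prop}\label{P-G}
$G\le0$ for all intervals and all times.
\end{prop}

We shall maximize a sum of values of $G$ over nonoverlapping intervals. The freedom to split, shrink and merge the intervals gives the required signs. We begin with the identities that we need.

For $x<z<y$, put $l_1=(z-x)/2$, $l_2=(y-z)/2$ and $p(z)=m^{-1}\int_x^zw$. The definition of $G$ gives
\begin{equation}\label{split}
G(x,y)-G(x,z)-G(z,y)=2\log\frac{2p'(z)}{p(1-p)(\coth l_1+\coth l_2)} .
\end{equation}
With $r_i=\coth l-2w_i/m$, which is bounded for $l\le l_0$, we have
\begin{equation}\label{grad}
G_x=r_1-q_1,\qquad G_y=-r_2-q_2 .
\end{equation}
Let $\mathcal D=\partial_t+\alpha V_x(x,t)\partial_x+\alpha V_x(y,t)\partial_y-\lambda(\partial_x^2+\partial_y^2)$.

\begin{lem}\label{L-evol}
We have $\mathcal DG=-\alpha\mathcal A-(\beta-\alpha)\mathcal B-\lambda\mathcal C$, where
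\begin{gather*}
\mathcal A=\frac2m\int_Iw^2-\frac1{\sinh l}\int_Iw(z)\cosh\Big(z-\frac{x+y}2\Big)dz,\qquad
\mathcal B=\frac2m\int_Iw^2-w_1-w_2,\\
\mathcal C=(q_1^2-r_1^2)+(q_2^2-r_2^2)+\frac12(r_1+r_2)^2+\frac{1-e^{-G}}{\sinh^2l}.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{w},
\begin{align*}
\mathcal D\log w_i&=\lambda q_i^2+\alpha(1-V_i)+(\beta-\alpha)(1-w_i),\\
\mathcal D\log m&=\beta\Big(1-\frac1m\int_Iw^2\Big)+\lambda\frac{w_1^2+w_2^2}{m^2},\\
\mathcal D\log\sinh l&=\frac\alpha2\,(V_x(y)-V_x(x))\coth l+\frac\lambda{2\sinh^2l}.
\end{align*}
Since $w=V-V_{xx}$, two integrations by parts give
\[
\int_Iw(z)\cosh\Big(z-\frac{x+y}2\Big)dz=(V_1+V_2)\sinh l-(V_x(y)-V_x(x))\cosh l .
\]
These formulas prove the identity with $\mathcal C=q_1^2+q_2^2+\sinh^{-2}l-2(w_1^2+w_2^2)/m^2$. This equals the stated expression, because $4w_1w_2/m^2=e^{-G}/\sinh^2l$.
\end{proof}

The next lemma controls the chemotactic term $\mathcal A$.

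\begin{lem}\label{L-A}
Let $\delta>0$. If $G(x,z)+G(z,y)\le G(x,y)+\delta$ for all $z\in(x,y)$, then $\mathcal A\ge-\delta ml/4$.
\end{lem}

\begin{proof}
We may take $I=[-l,l]$. Then $2/(\coth l_1+\coth l_2)=(\cosh l-\cosh z)/\sinh l$. So \eqref{split} gives
\[
p'\,\frac{\cosh l-\cosh z}{\sinh l}\ge e^{-\delta/2}p(1-p)\ge p(1-p)-\frac\delta8 .
\]
Integrating, we get
\[
\frac{\mathcal A}m\ge S-\coth l-\frac{\delta l}4,\qquad S=\int_{-l}^l\big(2p'^2+p(1-p)\big)\,dz .
\]
It remains to show that $S\ge\coth l$. If $l\ge2$, then
\[
S\ge2\sqrt2\int_0^1\sqrt{p(1-p)}\,dp=\frac\pi{2\sqrt2}>1.1>\coth2\ge\coth l .
\]
If $l\le2$, put $P=2p-1$. Then $S=\frac l2+\int_{-l}^l(\frac12P'^2-\frac14P^2)$ and $P(\pm l)=\pm1$. Since $(\pi/2l)^2>1/2$, Wirtinger's inequality shows that this functional is convex under these boundary conditions. Its minimizer is $\sin(z/\sqrt2)/\sin(l/\sqrt2)$, so $S\ge\frac l2+\frac1{\sqrt2}\cot\frac l{\sqrt2}$. The partial fraction expansions of $\cot$ and $\coth$, together with $\sum j^{-2}=\pi^2/6$, give
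\[
\frac l2+\frac1{\sqrt2}\cot\frac l{\sqrt2}-\coth l
=l\sum_{j\ge1}\Big(\frac3{j^2\pi^2}-\frac2{2j^2\pi^2-l^2}-\frac2{j^2\pi^2+l^2}\Big).
\]
Every term is nonnegative, because $(2j^2\pi^2-l^2)(j^2\pi^2+l^2)\ge2j^4\pi^4$ for $l\le\pi$.
\end{proof}

The logistic term $\mathcal B$ will be estimated only after summation over the intervals. Define
\[
\Lambda=\bar we^l,\qquad H=\min\{\max\{\bar w,w_1,w_2\},\Lambda\},\qquad h=\bar w^2/H .
\]
Thus $h\le\bar w\le H\le\sup w$.

\begin{lem}\label{L-B}
If $G(I')\le G(I)$ for all intervals $I'\subset I$, then $\mathcal B\ge H+h-w_1-w_2$.
\end{lem}

\begin{proof}
We must show that $\int_Iw^2\ge m(H+h)/2$. If $H=\bar w$, this follows from $\int_Iw^2\ge m^2/(2l)$. Otherwise we may assume, by reflection, that $\bar w<H\le w_2$. The inequality $G(x,z)\le G(x,y)$ reads
\[
\frac{p'}{p^2}\ge\frac{w_2\sinh^2l}{m\sinh^2l_1}.
\]
Integration over $[z,y]$ gives $1/p-1\ge w_2\sinh l_2/(\bar w\sinh l_1)$. Hence
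\[
p\le\hat p:=\frac{\bar w\sinh l_1}{\bar w\sinh l_1+H\sinh l_2}.
\]
Using $\sinh^2l=\sinh^2l_1+\sinh^2l_2+2\sinh l_1\sinh l_2\cosh l$, we compute
\[
m\hat p'=h(1-\hat p)^2+H\hat p^2+2\bar w\,\hat p(1-\hat p)\cosh l .
\]
Since $1\le H/\bar w\le e^l$, we have $2\bar w\cosh l\ge H+h$. So $m\hat p'\ge\varphi(\hat p)$, where $\varphi(s)=h(1-s)+Hs$ is positive and increasing on $[0,1]$. Therefore
\[
\int_I\varphi(p)^2\le\int_I\varphi(\hat p)^2\le m\int_I\varphi(\hat p)\hat p'=m\frac{H+h}2=\int_Iw\,\varphi(p).
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

For a level $k>0$, write $s\wedge k=\min\{s,k\}$ and
\[
G^k(I)=\log\frac{(H\wedge k)(h\wedge k)}{(w_1\wedge k)(w_2\wedge k)}.
\]
Since $Hh=\bar w^2$ and $\int_0^s\log(s/k)\,dk=s$,
\begin{equation}\label{layer}
H+h-w_1-w_2=\int_0^{\sup w}(G-G^k)\,dk .
\end{equation}

\begin{lem}\label{L-merge}
Let $I_1,\dots,I_n\subset[x_1,y_n]$ be nonoverlapping intervals of positive length at a fixed time, and let $k>0$. There is a family, possibly empty, of at most $n$ nonoverlapping intervals $\tilde I_i\subset[x_1-2l_0,y_n+2l_0]$ such that $\sum_iG(\tilde I_i)\ge\sum_jG^k(I_j)$.
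\end{lem}

\begin{proof}
Discard the intervals with $G^k\le0$. An interval with $G^k>0$ has an endpoint where $w<k$. Call an endpoint of $I$ {\it high} for $I$ if $w>\max\{k,\Lambda(I)\}$ there. An interval with $G^k>0$ has at most one high endpoint. If it has one, then $H=\Lambda$. We make three observations.

\smallskip
(a) {\it If $G^k(I)>0$ and no endpoint is high, then $G(I)\ge G^k(I)$.} Indeed, $\min\{w_1,w_2\}<k$, and either $\max\{w_1,w_2\}\le k$ or $\max\{w_1,w_2\}\le H$. In both cases
\[
G-G^k=\log_+\frac Hk+\log_+\frac hk-\log_+\frac{w_1}k-\log_+\frac{w_2}k\ge0 .
\]

(b) {\it Moving a high endpoint outward does not decrease $G^k$ as long as it stays high, and it stays high only over a finite distance.} Suppose that the endpoint is $y$. Then $w_2\wedge k=k$, $H=m/(1-e^{-2l})<w_2$ and $h=He^{-2l}$. So
\[
\partial_y\log H=\frac{w_2}m-\frac1{e^{2l}-1}>1,\qquad\partial_y\log h=\partial_y\log H-1>0 .
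\]
Both claims follow, since $H\le\sup w$.

\smallskip
(c) {\it Let $I,I'$ be adjacent intervals with $G^k>0$, and let their common endpoint $z$ be high for one of them. Then $G(I\cup I')\ge G^k(I)+G^k(I')$, and $w<k$ at both ends of $I\cup I'$.} The last claim holds because $w(z)>k$.

For the inequality, mark the quantities that belong to $I'$ with a prime. We may assume that $z$ is high for $I$. If it is not high for $I'$, then $H'\ge w(z)>H$. If it is high for both, label the intervals so that $H\le H'$. In either case $H=\bar we^l\le H'$. Put
\[
A=\sqrt{(H\wedge k)(h\wedge k)}\le\min\{k,\bar w\},
\]
and define $A'$ likewise. Then $AA'\le k\bar w$. Also $Ae^l\le\sqrt{kH}$ and $A'\le\sqrt{kh'}$, so $AA'e^l\le k\sqrt{H'h'}=k\bar w'$. Since $\sinh(l+l')=e^{-l'}\sinh l+e^l\sinh l'$,
\[
\bar w(I\cup I')=\frac{\bar w\sinh l+\bar w'\sinh l'}{\sinh(l+l')}\ge\frac{AA'}k .
\]
Taking logarithms proves (c).

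\smallskip
Now treat the intervals one at a time. Move a high endpoint outward until it ceases to be high or, while still high, meets another interval. In the second case, merge the two intervals and do not move the result again. A high endpoint never meets a merged interval, because $w<k$ at both ends of the latter. At the end, every unmerged interval is free of high endpoints.

By (a)--(c), the final family satisfies the required inequality, and each of its members has $G>0$. So each member has length at most $2l_0$ by \eqref{Gb}, and it contains one of the $I_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-G}]
Suppose that $G$ takes a value $G_0>0$. Let $\delta>0$. For $n\ge1$, $t\in\R$ and $x_1\le y_1\le x_2\le\dots\le y_n$, put $I_j=[x_j,y_j]$ and
\[
\Theta=\sum_{j=1}^nG(x_j,y_j,t)-\delta n-\delta N^2,\qquad N^2=(x_1)_-^2+(y_n)_+^2+t^2 .
\]
Here $s_\pm=\max\{\pm s,0\}$. By \eqref{Gb}, $\Theta\le KN-\delta N^2-\delta n$. So $\Theta$ attains its maximum over all these variables, including $n$. For small $\delta$ the maximum is at least $G_0/2$. Fix a maximizer. The constants below do not depend on $\delta$.

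\smallskip
\noindent{\bf Step 1.} We record the consequences of maximality. Deleting an interval shows that $G(I_j)\ge\delta$ when $n\ge2$; for $n=1$ this follows from $\Theta>0$. So the half-length of each $I_j$ lies in $(0,l_0]$. Splitting or shrinking an interval shows that each $I_j$ satisfies the hypotheses of Lemmas \ref{L-A} and \ref{L-B}.

Moreover, no two intervals touch. Suppose that $y_j=x_{j+1}=z$, and let $m_1,m_2$ and $l_1,l_2$ be the masses and half-lengths of the two intervals. Shrinking them gives $G_y(x_j,z)\ge0\ge G_x(z,y_{j+1})$. By \eqref{grad},
\[
2w(z)\Big(\frac1{m_1}+\frac1{m_2}\Big)\ge\coth l_1+\coth l_2 .
\]
This says that the right side of \eqref{split}, for the union of the two intervals, is nonnegative. Merging them would then increase $\Theta$ by at least $\delta$, which is impossible.

\smallskip
\noindent{\bf Step 2.} By Step 1, every endpoint can be varied freely. At each endpoint other than $x_1$ and $y_n$, the first derivative of $G$ vanishes and the second is nonpositive. At $x_1$ and $y_n$, the first derivative has modulus at most $2\delta N$ and the second is at most $2\delta$. Also $\sum_jG_t=2\delta t$. Hence
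\begin{equation}\label{below}
\sum_j\mathcal DG(I_j)\ge-K\delta(1+N).
\end{equation}
By \eqref{grad}, $q_i^2=r_i^2$ at the endpoints other than $x_1$ and $y_n$, and $|q_i^2-r_i^2|\le K\delta N$ at these two. Together with \eqref{Gb}, this gives a constant $c_0>0$ such that
\[
\sum_j\mathcal C(I_j)\ge c_0\sum_jG(I_j)-K\delta N .
\]
The total length of the intervals is at most $2N$, so Lemma \ref{L-A} gives $\sum_j\mathcal A(I_j)\ge-K\delta N$.

Next compare the maximizer with the family given by Lemma \ref{L-merge}. For every $k>0$ we get
\[
\sum_jG^k(I_j)\le\sum_jG(I_j)+K\delta(1+N).
\]
(If that family is empty, the left side is nonpositive.) So Lemma \ref{L-B} and \eqref{layer} give $\sum_j\mathcal B(I_j)\ge-K\delta(1+N)$.

\smallskip
\noindent{\bf Step 3.} Since $0<\alpha\le\beta$, these estimates, Lemma \ref{L-evol} and \eqref{below} yield
\[
c_0\big(G_0/2+\delta N^2\big)\le c_0\sum_jG(I_j)\le K\delta(1+N).
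\]
Thus $c_0G_0/2\le\delta\,(K+K^2/(4c_0))$, which is false for small $\delta$.
\end{proof}

Taylor expansion at the midpoint of $I$ gives $G=-\frac{2l^2}3\big(q_x-\frac12q^2+\frac12\big)+o(l^2)$ as $l\to0$. So Proposition \ref{P-G} implies $q_x\ge\frac12(q^2-1)$. If $|q|>1$ at some point, this inequality makes $q$ unbounded to the right or to the left of that point. Hence
\begin{equation}\label{key}
|q|\le1,\qquad q_x\ge-\tfrac12\qquad\text{on }\R^2 .
\end{equation}

\subsection{Proofs of the convergence results}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $f=w-1$, $g=V-1$ and $E=w-1-\log w$. Then $g-g_{xx}=f$ and $0\le E\le Kf^2$. By \eqref{w},
\begin{equation}\label{ent}
E_t=\big(f(\lambda q-\alpha g_x)\big)_x-\lambda q^2+\alpha qg_x-\beta f^2 .
\end{equation}

Suppose first that $b_{\inf}\ge\chi\mu$. Using $f_x=(1+f)q$ and $g_{xx}=g-f$, one checks that
\[
qg_x-f^2=\Big(fg_x+gg_x+\frac12qg_x^2\Big)_x-g^2-g_x^2-qgg_x-\frac12q_xg_x^2 .
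\]
By \eqref{key}, the sum of the last four terms is at most $-\frac12g^2-\frac14g_x^2$. Since $\beta\ge\alpha$, we obtain
\begin{equation}\label{e1}
E_t\le\Gamma_x-\lambda q^2-\frac\alpha4(g^2+g_x^2),
\end{equation}
with a flux $\Gamma$ that satisfies $|\Gamma|\le K(f^2+q^2+g^2+g_x^2)$.

Suppose instead that $16\lambda b_{\inf}^2>\chi^2\mu^2a_{\sup}$. Then $\alpha^2\le16\theta^2\lambda\beta$ for some constant $\theta\in(0,1)$. Also $f^2\ge-4gg_{xx}=4g_x^2-4(gg_x)_x$. Hence
\[
\alpha qg_x\le\theta\lambda q^2+4\theta\beta g_x^2\le\theta(\lambda q^2+\beta f^2)+4\theta\beta(gg_x)_x .
\]
So \eqref{ent} gives, with a flux that obeys the same bound,
\begin{equation}\label{e2}
E_t\le\Gamma_x-(1-\theta)(\lambda q^2+\beta f^2).
\end{equation}

Let $\omega=e^{-\ep|x|}$ with $0<\ep\le1/2$. With $K$ independent of $\ep$, we have
\[
\int\omega(g^2+g_x^2)\le K\int\omega f^2,\qquad\int\omega f^2\le K\int\omega(q^2+g^2+g_x^2).
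\]
The first inequality follows from $|g|,|g_x|\le\frac12e^{-|\cdot|}*|f|$ and Jensen's inequality. The second follows from $\int\omega f^2=\int\omega(fg+f_xg_x)+\int\omega'fg_x$.

Multiply \eqref{e1} or \eqref{e2} by $\omega$ and integrate. For small $\ep$ we get constants $c_1,c_2>0$ such that
\[
\frac d{dt}\int\omega E\le(K\ep-c_1)\int\omega(f^2+q^2+g^2+g_x^2)\le-c_2\int\omega E .
\]
Since $\int\omega E$ is nonnegative and bounded for $t\in\R$, it vanishes identically. Hence $w\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(4)]
Let $u$ be a front, with $U(z,t)\ge\delta>0$ for $z\le-R$. For each $\tau>0$, the difference $C(t)-C(t-\tau)$ is bounded below by \eqref{lower}. It is also bounded above. Otherwise $u(\cdot,t-\tau)$ would be arbitrarily small on arbitrarily long intervals centered at $C(t)-R$, and \eqref{gauss} would contradict $u(C(t)-R,t)\ge\delta$.

Suppose that $z_n\to-\infty$ and $\inf_n|U(z_n,t_n)-u^*(t_n)|>0$. A subsequence of $u(x+z_n+C(t_n),t+t_n)$ converges to an entire solution $\tilde u$, for limiting coefficients that satisfy {\bf(H)} and {\bf(H1)}. By the bounds on $C$ just proved, $\tilde u\ge\delta$ on $\R^2$. The functions $u^*(\cdot+t_n)$ converge to the homogeneous solution $\tilde u^*$ of the limiting problem, and $\tilde u(0,0)\ne\tilde u^*(0)$. This contradicts Theorem \ref{T3}.
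\end{proof}

\begin{proof}[Proof of Corollary \ref{C}(2)]
The solution is bounded by Lemma \ref{L-bound}. Comparison in \eqref{lin} gives $u\ge e^{-Kt}\inf u_0$. So Lemma \ref{L-spread}, with $s=1$ and $c=0$, gives $\inf_{t\ge1,\,x\in\R}u>0$. If $\inf_n|u(x_n,t_n)-u^*(t_n)|>0$ for some $t_n\to\infty$, then a limit of $u(\cdot+x_n,\cdot+t_n)$ contradicts Theorem \ref{T3}, as in the preceding proof.
\end{proof}

\end{document}
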